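# Orthogonal color bases for exotic representations at polynomial cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orthogonal multiplet bases exist for partons in any representations of SU(N). Building them from symmetrizers takes factorially many terms, and building them from Clebsch–Gordan coefficients takes at least as many numbers as the representations have dimensions. We show that both costs can be avoided. For arbitrary N and arbitrary representations, a randomized algorithm produces orthogonal multiplet bases, their relative norms and the color dipole matrices exactly, with all vertex multiplicities resolved. Its expected cost is polynomial in the number of Young diagram boxes and in the dimension of the color space with one extra quark–antiquark pair. For real-emission processes it is polynomial in the number of boxes and the size of the basis itself. The same method gives arbitrary SU(N) Wigner 6j symbols.

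## 1 Introduction

Color sums and soft-gluon evolution are simplest in an orthogonal basis of color space. For quarks, antiquarks and gluons, multiplet bases provide one for any number of partons [1, 2], and their practical side is now well developed. A sufficient set of 6j symbols is known [3], and the bases are used for multi-gluon color sums [4]. Chains of Casimir operators give closed norm formulas and local color operators [5].

For exotic representations, linearly independent color structures were constructed in Ref. [6]. Sjodahl [7] obtained orthogonal multiplet bases from symmetrizers and antisymmetrizers, and raised two questions: whether the factorial cost can be removed, and whether the corresponding 6j symbols can be found without such expansions. Ref. [8] subsequently built orthogonal bases for any gauge group out of Clebsch–Gordan tensors. These can be computed for general N [9], and efficiently at small fixed rank [10], but their size can grow exponentially with the number of boxes. General 6j symbols have also been written as values of multivariable hypergeometric functions [11]. To our knowledge, no method for arbitrary representations has been shown to run in time polynomial in the number of boxes and the dimensions of the color spaces.

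In this letter we give such a method, which answers both questions of Ref. [7]. We recall multiplet bases and fix our notation in section 2. In section 3 we state the result, prove it, and apply it to 6j symbols. Section 4 discusses what remains open.

## 2 Multiplet bases

A simple exotic process showing the difficulty is $15\otimes\overline{15}\otimes 8$ in SU(3). It has two color structures, and no representation label tells them apart. To make them orthogonal one needs their scalar products, which are normally found by summing over color indices.

For the general case, let $V=\mathbb C^N$ and take all partons as incoming. Parton $i$ carries a non-singlet irreducible representation $R_i$, given by a Young diagram with $m_i$ boxes. An antiquark is a column of $N-1$ boxes. We regard Young diagrams as representations of GL(N), with generators $E_{ab}$.

The color space $\mathcal H$ consists of the SU(N)-invariant linear forms $F$ on $R_1\otimes\dots\otimes R_n$, with scalar product $\langle F,F'\rangle=F'F^\dagger$. We assume $D=\dim\mathcal H\ge1$. The total number of boxes is then $m=\sum_i m_i=rN$ for some integer $r$, and $N,n\le m$.

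If the diagram $R$ has columns of heights $\ell_c$, the representation is spanned by the coherent states

$$
|R,g\rangle=\bigotimes_c\,\big(ge_1\wedge\dots\wedge ge_{\ell_c}\big),
\tag{2.1}
$$

where $g$ is any $N\times N$ matrix. The unit highest weight vector is $|R\rangle=|R,1\rangle$. A color structure is therefore determined by its values on coherent states, which form a polynomial $F(g_1,\dots,g_n)$.

We use bases of the backbone type [2, 7]. A backbone is a chain of Young diagrams $\alpha=(\alpha_0,\dots,\alpha_n)$, with $\alpha_0$ empty and $\alpha_n$ the rectangle of $N$ rows and $r$ columns. Given vertices, that is GL(N)-equivariant maps $\Phi_k:\alpha_{k-1}\otimes R_k\to\alpha_k$, the backbone vector is

$$
F(u_1\otimes\dots\otimes u_n)=\Phi_n\big(\cdots\Phi_2(\Phi_1(u_1)\otimes u_2)\cdots\otimes u_n\big).
\tag{2.2}
$$

As the chain runs over all possibilities and each $\Phi_k$ over a basis of vertices, these vectors form a basis of $\mathcal H$. Define the scalar product of vertices by $\Phi'\Phi^\dagger=\langle\Phi,\Phi'\rangle\,\mathbb 1$. For vectors with chains $\alpha$ and $\beta$, Schur's lemma gives

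$$
\langle F,F'\rangle=\delta_{\alpha\beta}\prod_k\langle\Phi_k,\Phi'_k\rangle .
\tag{2.3}
$$

The basis is thus orthogonal once the vertices are.

The labels can be listed efficiently. Place the diagrams $R_1,\dots,R_n$ corner to corner, from upper right to lower left. This skew diagram has $D$ Littlewood–Richardson fillings of content $\alpha_n$, one for each basis vector, and $\alpha_k$ is the content of the first $k$ pieces. Ikenmeyer's algorithm [12] lists all integral hives with a given boundary in time polynomial in the input and in their number. Hives are converted to fillings by a linear map [13]. Hence $D$, all chains and all vertex multiplicities can be found in time polynomial in $m$ and $D$.

Finally, following Ref. [14], we describe a vertex $\Phi:\alpha\otimes R\to\beta$ by its vertex function

$$
\varphi(g)=\langle\beta|\,\Phi\big(|\alpha\rangle\otimes|R,g\rangle\big).
\tag{2.4}
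$$

This function determines $\Phi$. Indeed, the form $f=\langle\beta|\Phi$ satisfies $f(Lx\otimes u)=-f(x\otimes Lu)$ for every lowering operator $L$, so it is fixed by its values on $|\alpha\rangle\otimes R$. Moreover $f=0$ implies $\Phi=0$, since a non-zero $\Phi$ is onto. The argument also shows that the multiplicity of $\beta$ in $\alpha\otimes R$ is at most $\dim R$, even if $R$ is reducible.

## 3 Orthogonal multiplet bases at polynomial cost

Let $\mathcal H_+$ be the color space of the process with one extra $q\bar q$ pair, and $D_+$ its dimension. Then $D_+$ is the sum of $D$ and the dimension for the process with one extra gluon.

**Theorem.** *There is a randomized algorithm which, for any N and any $R_1,\dots,R_n$ with $D\geq1$, returns*

- *(a) orthogonal bases of all vertices on the backbones, and the resulting $D$ orthogonal vectors (2.2), each as a rational linear combination of $D$ determinants of size $m\times m$;*
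- *(b) the ratios of the squared norms of these vectors;*
- *(c) the matrices of all dipole operators $\mathbf T_i\cdot\mathbf T_j$ in this basis.*

*The output is exact and always correct. The expected number of bit operations is at most a fixed polynomial in $m$ and $D_+$. In this bound:*

1. *$D_+$ may be replaced by $D$ if the process contains a gluon, or a $q\bar q$ pair, whose removal leaves a non-zero color space.*
2. *For (a) and (c), $D_+$ may be replaced by $D+\max_i\dim R_i$. For SU(3) these two parts therefore always have cost polynomial in $m$ and $D$.*

Case 1 covers every process obtained by emitting a gluon from a color-allowed one. It also covers $q\bar q\to R\bar R$ and $gg\to R\bar R$ for any $R$. Since the output consists of $D$ vectors, the dependence on $D$ is then optimal up to the degree of the polynomial.

The proof has three parts. We represent color structures by determinants, isolate the backbone vectors by a scaling limit, and obtain scalar products from hermiticity. Throughout we use that determinants, linear systems, univariate interpolation and Gram–Schmidt orthogonalization over $\mathbb Q$ have polynomial bit complexity [15].

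### 3.1 Color structures as determinants

Assign a vector $y_c\in\mathbb C^r$ to each column $c$ of each external diagram, and let $i(c)$ be the parton that the column belongs to. The box in row $a$ of column $c$ then gives a vector in $\mathbb C^N\otimes\mathbb C^r=\mathbb C^m$. There are $m$ boxes, so we can define

$$
\Delta_y(g_1,\dots,g_n)=\det\Big[\,g_{i(c)}e_a\otimes y_c\,\Big]_{(c,a),\ a\le\ell_c}.
\tag{3.1}
$$

This is multilinear and alternating in the vectors $g_{i(c)}e_a$ of each column, so it is the value of a linear form on the states (2.1). Under $g_i\to Ug_i$ it acquires a factor $(\det U)^r$. Hence $\Delta_y\in\mathcal H$.

The following is a special case of the determinantal description of quiver semi-invariants [16]. We include a direct proof.

**Lemma 1.** *The determinants $\Delta_y$ span $\mathcal H$.*

*Proof.* Number the boxes $j=1,\dots,m$, and let $c(j)$ be the column of box $j$. For a map $s:\{1,\dots,m\}\to\{1,\dots,r\}$, put

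$$
\epsilon_s(v_1,\dots,v_m)=\det\big[v_1\otimes e_{s(1)},\dots,v_m\otimes e_{s(m)}\big].
$$

This vanishes unless $s$ takes every value $N$ times, in which case it is, up to sign, a product of $r$ Levi-Civita tensors. All such products arise, and they span the invariants of $V^{\otimes m}$ by the first fundamental theorem [17]. Every element of $\mathcal H$ extends to an invariant of $V^{\otimes m}$, so the restrictions of the $\epsilon_s$ span $\mathcal H$.

Expanding the vectors $y_c$ in components gives

$$
\Delta_y=\sum_s\epsilon_s\prod_j y_{c(j),s(j)} .
$$

Two maps give the same monomial exactly when they are $s$ and $s\circ\pi$, with $\pi$ permuting boxes within columns. Reordering the vectors in the determinant shows that

$$
\epsilon_{s\circ\pi}(v_{\pi(1)},\dots,v_{\pi(m)})=\operatorname{sgn}(\pi)\,\epsilon_s(v_1,\dots,v_m).
$$

Hence $\epsilon_{s\circ\pi}=\epsilon_s$ on tensors that are antisymmetric within columns. Each restricted $\epsilon_s$ is therefore a multiple of a coefficient of the polynomial $y\mapsto\Delta_y$, and so lies in the span of its values. ∎

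**Coordinates.** We obtain a basis by random evaluation, a familiar technique for highest weight vectors [18]. Choose $y^1,\dots,y^D$ and points $\mathbf g^1,\dots,\mathbf g^D$, each point being an $n$-tuple of matrices. All entries are drawn independently and uniformly from $\{1,\dots,4mD\}$.

The determinant of the $D\times D$ matrix $\Delta_{y^a}(\mathbf g^b)$ is a polynomial of degree $2mD$ in these entries, and it is not identically zero by Lemma 1. By the Schwartz–Zippel lemma [19] it is non-zero with probability at least $1/2$. We repeat the choice until it is. The $\Delta_{y^a}$ are then certified to be a basis, and the coordinates of any color structure $F$ follow from the $D$ numbers $F(\mathbf g^b)$.

**Dipoles.** We have

$$
\mathbf T_i\cdot\mathbf T_j=\tfrac12\Big(\Omega_{ij}-\frac{m_im_j}{N}\Big),\qquad
\Omega_{ij}=\sum_{a,b}E^{(i)}_{ab}E^{(j)}_{ba}\qquad(i\ne j),
$$

and $\Omega_{ij}$ acts by

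$$
(\Omega_{ij}F)(\mathbf g)=\sum_{a,b}\partial_s\partial_t\,F\big(\dots,(1+sE_{ab})g_i,\dots,(1+tE_{ba})g_j,\dots\big)\Big|_{s=t=0}.
\tag{3.2}
$$

The degrees in $s$ and $t$ are at most $m$, so interpolation evaluates this from $O(N^2m^2)$ values of $F$. The rational matrices of all $\Omega_{ij}$ are thus obtained in time polynomial in $m$ and $D$.

**Vertices.** Consider a vertex $\alpha\otimes R\to\beta$ on a backbone. Let $\beta^*=(r-\beta_N,\dots,r-\beta_1)$, and let $B$ be the invariant pairing of $\beta$ with $\beta^*$. The color structures of the three-parton process $(\alpha,R,\beta^*)$ are exactly the forms $B\circ(\Phi\otimes\mathbb 1)$. This process again has $m$ boxes.

If $w_0$ is the antidiagonal permutation matrix, $|\beta^*,w_0\rangle$ is the lowest weight vector. Pairing with it is a non-zero multiple of $\langle\beta|$. By Lemma 1, the vertex functions (2.4) are therefore spanned by the functions $g\mapsto\Delta_y(1,g,w_0)$ of this process.

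The multiplicity $M\le D$ is known. The same sampling then gives a basis $\varphi_1,\dots,\varphi_M$ and points $g^1,\dots,g^M$ such that the matrix $\varphi_a(g^b)$ is invertible. We do this once for each type of vertex that occurs.

### 3.2 Isolating the backbone vectors

The partial Casimir operators $(\mathbf T_1+\dots+\mathbf T_k)^2$ are linear combinations of the identity and the $\Omega_{ij}$, and they are diagonal on backbone vectors. They are commonly used to organize invariant tensors [5, 20], but they do not separate all chains: the $10$ and $\overline{10}$ have the same eigenvalue. In Ref. [5] this is resolved by coupling one index at a time. For large exotic representations that would enlarge the space, so we use a scaling limit instead.

Let $\rho=(N-1,\dots,1,0)$. For a diagram $\gamma$ with $p$ boxes the quadratic Casimir is

$$
\tfrac12\Big(\|\gamma+\rho\|^2-\|\rho\|^2-(N-1)p-p^2/N\Big).
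$$

Two chains $\alpha$ and $\beta$ thus have equal Casimirs exactly when $\|\alpha_k+\rho\|=\|\beta_k+\rho\|$ for all $k$.

For a chain $\alpha$, set $h_k=\alpha_k+\rho$ and $z_i=\sum_{k=i}^{n-1}h_k$, with $z_n=0$. Write $t^z=\operatorname{diag}(t^{z_1},\dots,t^{z_N})$ for any integer vector $z$, and define

$$
(\sigma_\alpha F)(g_1,\dots,g_n)=\text{coefficient of }\ t^{\sum_{k<n}h_k\cdot\alpha_k}\ \text{ in }\ F(t^{z_1}g_1,\dots,t^{z_n}g_n).
\tag{3.3}
$$

The degree in $t$ is at most $mn(r+N)\le2m^3$. Hence $\sigma_\alpha\Delta_y$ can be evaluated by interpolation in polynomial time.

**Lemma 2.** *Let $F$ be a backbone vector with chain $\beta$ and vertex functions $\varphi^{(1)},\dots,\varphi^{(n)}$. If $\alpha$ and $\beta$ have equal Casimirs, then*

$$
(\sigma_\alpha F)(g_1,\dots,g_n)=\delta_{\alpha\beta}\prod_k\varphi^{(k)}(g_k).
\tag{3.4}
$$

*Proof.* Put $u_k=|R_k,g_k\rangle$. By equivariance, the scalings can be moved onto the backbone:

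$$
F(t^{z_1}g_1,\dots,t^{z_n}g_n)=\Phi_n\Big(t^{h_{n-1}}\cdots\,t^{h_2}\Phi_2\big(t^{h_1}\Phi_1(u_1)\otimes u_2\big)\cdots\otimes u_n\Big).
$$

On a vector of weight $\mu$ in $\beta_k$, the matrix $t^{h_k}$ acts as $t^{h_k\cdot\mu}$. The entries of $h_k$ are strictly decreasing, so $h_k\cdot\mu\le h_k\cdot\beta_k$, with equality only for the highest weight. By the Cauchy–Schwarz inequality and the equality of Casimirs,

$$
h_k\cdot(\beta_k+\rho)\le\|h_k\|^2=h_k\cdot(\alpha_k+\rho),
$$

with equality only if $\beta_k=\alpha_k$. The power of $t$ in (3.3) is therefore reached only if $\beta=\alpha$ and every backbone line carries its highest weight vector. That term is the product in (3.4). ∎

This determines the backbone vectors. Group the chains according to their Casimirs. For each group, the joint eigenspace $K\subset\mathcal H$ is the kernel of a known rational matrix, and it is spanned by the backbone vectors of the chains in the group.

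For each such chain $\alpha$, evaluate $\sigma_\alpha$ on the grid of points $(g^{b_1},\dots,g^{b_n})$, where $g^{b_k}$ runs over the sample points of the $k$-th vertex. This gives $\dim K$ linear forms on $K$. By Lemma 2, their matrix in the backbone basis is known and block diagonal. Each block is a Kronecker product of the invertible matrices $\varphi_a(g^b)$.

We can also evaluate the same forms in determinant coordinates. One linear system then expresses every backbone vector through the $\Delta_{y^a}$, including its sign and scale. The cost so far is polynomial in $m$ and $D$.

### 3.3 Scalar products without color sums

It remains to orthogonalize the vertices. We determine the scalar product by requiring that known operators be Hermitian, as in the K-matrix method [21]. The question is whether operators as cheap as (3.2) suffice.

In general they do not. For three partons, all $\Omega_{ij}$ are multiples of the identity on $\mathcal H$. Dipoles generate all color operators for quarks and antiquarks, but already fail to do so for two gluons when $N\ge3$ [22]. We show that one spectator $q\bar q$ pair removes the problem for all representations.

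On $\mathcal H_+$ consider $X_i=\Omega_{iq}$, where $q$ is the extra quark, and the projector $P$ onto the singlet of the extra pair. On $V\otimes\Lambda^{N-1}V$ the operator $\Omega_{q\bar q}$ has eigenvalue $1$ on the adjoint and $1-N$ on the singlet. Thus $P=(1-\Omega_{q\bar q})/N$, and all these operators are available from (3.2).

**Example.** Take $15\otimes\overline{15}$ in SU(3). Write the coherent states as $x\otimes x\otimes\xi$ and $\xi'\otimes\xi'\otimes x'$, with $\xi\cdot x=\xi'\cdot x'=0$, and the extra pair as $v\otimes\eta$. A basis of $\mathcal H_+$ is

$$
\begin{aligned}
F_1&=(\xi'\cdot x)^2(\xi\cdot x')(\eta\cdot v),\\
F_2&=(\xi'\cdot x)(\xi\cdot x')(\xi'\cdot v)(\eta\cdot x),\\
F_3&=(\xi'\cdot x)^2(\xi\cdot v)(\eta\cdot x').
\end{aligned}
$$

Up to an additive constant, $X_1$ exchanges $v$ with each $x$ and subtracts the contraction of $v$ with $\xi$. This gives

$$
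X_1F_1=2F_2-F_3,\qquad X_1F_2=F_1+F_2,\qquad X_1F_3=-3F_3,
$$

while $PF_1=F_1$ and $PF_2=PF_3=F_1/3$.

Let $G_{ab}=\langle F_a,F_b\rangle$, scaled so that $G_{11}=1$. Hermiticity of $P$ gives $G_{12}=G_{13}=1/3$. Hermiticity of $X_1$ gives

$$
2G_{22}-G_{23}=\tfrac43,\qquad 2G_{23}-G_{33}=-1,\qquad \tfrac13+G_{23}=-3G_{23}.
$$

Hence $G_{23}=-1/12$, $G_{22}=5/8$ and $G_{33}=5/6$. With the octet parts $\hat F_a=F_a-F_1/3$ for $a=2,3$, two orthogonal $15\,\overline{15}\,8$ vertices are

$$
2\hat F_2-\hat F_3\qquad\text{and}\qquad10\hat F_2+11\hat F_3,
$$

with squared norms $32/9$ and $96$. The first is the gauge coupling. Its squared norm agrees with the expected value $2C_{15}/3$, where $C_{15}=16/3$.

The next lemma shows that these equations always have a unique solution up to scale.

**Lemma 3.** *If $\mathcal H\ne0$, the operators $X_1,\dots,X_n,P$ act irreducibly on $\mathcal H_+$.*

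*Proof.* Put $W=R_1\otimes\dots\otimes R_n$, and identify color structures with singlet vectors by taking adjoints. Then $P\mathcal H_+=\mathcal H\otimes\omega$, where $\omega=\sum_ae_a\otimes e^a$. Let $\mathcal A$ be the unital algebra generated by the $X_i$ and $P$.

We first describe the invariant operators on $W\otimes V$. Since each $R_i$ is irreducible, every operator on $W$ is a polynomial in the $E^{(i)}_{ab}$. An invariant operator on $W\otimes V$ is thus such a polynomial with coefficients in $\operatorname{End}V$. After averaging over SU(N), its coefficient tensors are invariant. They have equally many upper and lower indices, so they are combinations of products of Kronecker deltas [17].

In each such term, the indices of the generators form closed loops and one open chain. Reordering the generators along the loops and the chain produces only invariant terms of lower degree. By induction on the degree, every invariant operator is a linear combination of

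$$
w_0(X)\,\operatorname{tr}_qw_1(X)\cdots\operatorname{tr}_qw_s(X),
\tag{3.5}
$$

where the $w_j$ are words in the $X_i$ and $\operatorname{tr}_q$ is the partial trace over the quark. This is the operator version of Procesi's theorem [23].

Now take $0\ne f\in\mathcal H$ and any $u=\sum_{a,b}u_{ab}\otimes e_a\otimes e^b\in\mathcal H_+$. The operator

$$
\frac1{\langle f|f\rangle}\sum_{a,b}|u_{ab}\rangle\langle f|\otimes E_{ab}
$$

on $W\otimes V$ is invariant, and it maps $f\otimes\omega$ to $u$. Expand it in terms of the form (3.5). Each trace preserves $\mathcal H\otimes\omega$, and on this subspace

$$
\operatorname{tr}_qw(X)=N\,P\,w(X).
$$

Therefore $u\in\mathcal A(f\otimes\omega)$. Every non-zero vector of $P\mathcal H_+$ thus generates all of $\mathcal H_+$.

Finally, let $S\subset\mathcal H_+$ be invariant under $\mathcal A$. The generators are Hermitian, so $S^\perp$ is invariant too. Since $P\ne0$, one of these two subspaces contains a non-zero vector of $P\mathcal H_+$, and it is then all of $\mathcal H_+$. ∎

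Choose a determinant basis of $\mathcal H_+$ as in section 3.1. Its elements are real tensors, so their Gram matrix $G$ is real and satisfies

$$
A^{T}G=GA
\tag{3.6}
$$

for the matrix $A$ of each of $X_1,\dots,X_n,P$. If $G'$ is another solution, $G^{-1}G'$ commutes with every $A$. It is then a scalar, by Lemma 3 and Schur's lemma.

Solving the rational linear system (3.6) with $G_{11}=1$ therefore gives the scalar product on $\mathcal H_+$ up to a positive factor. The cost is polynomial in $m$ and $D_+$. We transfer the result to $\mathcal H$ by the embedding

$$
F\mapsto F(g_1,\dots,g_n)\,\det\big(g_qe_1,\,g_{\bar q}e_1,\dots,g_{\bar q}e_{N-1}\big),
$$

which multiplies all scalar products by one constant.

### 3.4 Proof of the theorem

Sections 3.1 and 3.2 give a backbone basis in determinant coordinates, and section 3.3 gives its Gram matrix up to a positive factor. By (2.3), the block of each chain is the Kronecker product of the Gram matrices of its vertices. Fixing all vertex labels but one yields the Gram matrix of that vertex, again up to a positive factor.

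We orthogonalize each type of vertex over $\mathbb Q$, without normalizing, and transform the backbone vectors accordingly. This gives (a). Transforming the Gram matrix and the matrices from (3.2) gives (b) and (c).

Randomness enters only through choices that are verified exactly and accepted with probability at least $1/2$. The algorithm consists of a fixed number of stages, each with polynomially many independent tasks of polynomial bit complexity. This proves the main bound.

For case 1, let $\mathcal H^0\ne0$ be the color space after the removal, with dimension $D^0$. If a $q\bar q$ pair was removed, then $\mathcal H=\mathcal H^0_+$, and section 3.3 applies to $\mathcal H$ directly.

If a gluon was removed, setting $g_q=g_{\bar q}$ maps $\ker P\subset\mathcal H^0_+$ isometrically onto $\mathcal H$, and $\dim\mathcal H^0_+=D^0+D$. Emitting the gluon from one fixed parton multiplies squared norms by that parton's non-zero Casimir, so it maps $\mathcal H^0$ injectively into $\mathcal H$. Hence $\dim\mathcal H^0_+\le2D$, and it suffices to solve (3.6) on $\mathcal H^0_+$.

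For case 2, only the Gram matrices of the individual vertices are needed, each up to a factor. We obtain them by applying section 3.3 to the three-parton processes $(\alpha_{k-1},R_k,\alpha_k^*)$. With the extra pair, the dimension of such a color space is the multiplicity of $\alpha_k$ in $\alpha_{k-1}\otimes(R_k\otimes V\otimes\bar V)$. This is at most $N^2\dim R_k$, by the remark below (2.4). For SU(3) we have $\dim R_k\le(m+1)^3$. ∎

### 3.5 Wigner 6j symbols

Let $\Psi$ be the composition of vertices $R_1\otimes R_2\to\alpha$ and $\alpha\otimes R_3\to\gamma$. Let $\Psi'$ be the composition of $R_2\otimes R_3\to\beta$ and $\beta\otimes R_1\to\gamma$. With all 3j symbols normalized to one, $\operatorname{tr}\Phi\Phi^\dagger=1$, the 6j symbol is $\operatorname{tr}\Psi'\Psi^\dagger$.

**Corollary.** *For any $R_1,R_2,R_3,\gamma$, the 6j symbols for all $\alpha$, $\beta$ and all orthogonal vertex labels can be computed exactly, as signed square roots of rational numbers. The expected time is polynomial in $m$ and $D_+$ of the process $(R_1,R_2,R_3,\gamma^*)$.*

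*Proof.* Construct the bases for the parton orders $(1,2,3,4)$ and $(2,3,1,4)$ in the same determinant coordinates. Take the first vertex of each chain to be the identity, and use the same vertex whenever a type occurs in both. The basis vectors $F$ and $F'$ are then positive multiples of $\Psi$ and $\Psi'$, closed by the same pairing with $\gamma^*$.

Writing $d_\alpha=\dim\alpha$, we have $\operatorname{tr}\Psi\Psi^\dagger=1/d_\alpha$ and $\operatorname{tr}\Psi'\Psi'^\dagger=1/d_\beta$. Therefore

$$
\operatorname{tr}\Psi'\Psi^\dagger=\frac{\langle F,F'\rangle}{\sqrt{d_\alpha d_\beta\,\langle F,F\rangle\langle F',F'\rangle}} .
\tag{3.7}
$$

The undetermined factor in the scalar product cancels. ∎

The gain over explicit constructions can be exponential. Take $N=2k$, let $Q$ be the $k\times k$ square diagram, and let $R$ be $Q$ with one box added to its first row. Consider the process $(R,\bar R,S)$, where $S$ is any non-singlet component of $R\otimes\bar R$. Here $m=O(N^2)$.

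The representation $Q$ is self-conjugate, and a product of two rectangles is multiplicity free [24]. Since $R\subset Q\otimes V$, the dimension $D_+$ is at most the number of irreducible components of $S\otimes V^{\otimes2}\otimes\bar V^{\otimes2}$. Thus $D_+\le N^4$, and our construction takes time polynomial in $N$.

By contrast, the row symmetrizers of $R$ have at least $(k!)^k$ terms. Each vertex also has at least $\dim R$ non-zero Clebsch–Gordan coefficients, and Weyl's formula gives

$$
\dim R\ge\dim Q=\prod_{a,b=1}^k\frac{k+a+b-1}{a+b-1}>\Big(\frac32\Big)^{N^2/4}.
$$

## 4 Conclusion and outlook

We have shown that the factorial cost of multiplet bases for exotic representations is not intrinsic. For any N and any representations, orthogonal bases, dipole matrices and 6j symbols follow from determinants and linear algebra on spaces of dimension at most $D_+$. No symmetrizer is expanded, and no representation is constructed explicitly. Any color structure can then be decomposed into the basis from its values at $D$ points.

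The result has limits. It is a complexity bound: we have neither implemented the algorithm nor optimized the degree of the polynomial. For small SU(3) representations we expect the local methods of Refs. [3, 5, 10] to be faster where they apply. For many partons, the natural use of our method is to supply 6j symbols to such local schemes, keeping each vertex function once it has been chosen.

The vertices depend on the random choices and are not canonical. The norms are found up to one common constant, which drops out of the 6j symbols and of the dipole matrices in the normalized basis. Any one color structure of known non-zero square fixes it, for example a product of Kronecker deltas when the partons come in conjugate pairs.

Two questions remain open. One is whether $D_+$ can be replaced by $D$ for every process. The other is whether the random choices can be made deterministically at polynomial cost.

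## References

[1] S. Keppeler and M. Sjodahl, JHEP 09 (2012) 124, arXiv:1207.0609.

[2] M. Sjodahl and J. Thorén, *QCD multiplet bases with arbitrary parton ordering*, JHEP 11 (2018) 198.

[3] J. Alcock-Zeilinger, S. Keppeler, S. Plätzer and M. Sjodahl, arXiv:2209.15013; S. Keppeler, S. Plätzer and M. Sjodahl, arXiv:2312.16688.

[4] R. Frederix, V. Hirschi and M. Sjödahl, arXiv:2609.39574.

[5] B. Chargeishvili, *A billion colour states*, arXiv:2611.29072; see also arXiv:2404.02443.

[6] T. Ohl, *Birdtracks of exotic SU(N) color structures*, arXiv:2403.04685.

[7] M. Sjodahl, *Orthogonal color bases for exotic representations*, arXiv:2412.07390.

[8] J. L. Bourjaily, M. Plesser and C. Vergu, *The colour dependence of amplitudes*, arXiv:2512.23806.

[9] A. Alex, M. Kalus, A. Huckleberry and J. von Delft, J. Math. Phys. 52 (2011) 023507, arXiv:1009.0437.

[10] J. P. Draayer and Y. Akiyama, J. Math. Phys. 14 (1973) 1904; D. Langr et al., arXiv:2611.26558; P. Dang et al., arXiv:2611.27235.

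[11] D. Artamonov, *Calculation of 6j-symbols for the Lie algebra $\mathfrak{gl}_n$*, arXiv:2405.05628.

[12] C. Ikenmeyer, *Small Littlewood–Richardson coefficients*, arXiv:1209.1521.

[13] A. S. Buch, with an appendix by W. Fulton, Enseign. Math. 46 (2000) 43.

[14] K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, Ann. Math. 85 (1967) 383.

[15] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley (1986).

[16] H. Derksen and J. Weyman, J. Amer. Math. Soc. 13 (2000) 467; A. Schofield and M. Van den Bergh, Indag. Math. 12 (2001) 125; M. Domokos and A. N. Zubkov, Transform. Groups 6 (2001) 9.

[17] H. Weyl, *The Classical Groups*, Princeton University Press (1939).

[18] J. D. Hauenstein, C. Ikenmeyer and J. M. Landsberg, Exp. Math. 22 (2013) 372.

[19] J. T. Schwartz, J. ACM 27 (1980) 701; R. Zippel, Lect. Notes Comput. Sci. 72 (1979) 216.

[20] H.-L. Li et al., *The bottom-up EFT: complete UV resonances of the SMEFT operators*, arXiv:2204.03660.

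[21] D. J. Rowe, *Vector coherent state representations and their inner products*, arXiv:1207.0126.

[22] *Multiple soft-gluon emission in QCD: colorful identities and non-Abelian color reductions*, arXiv:2612.24705, section 6.4.

[23] C. Procesi, Adv. Math. 19 (1976) 306.

[24] J. R. Stembridge, Ann. Comb. 5 (2001) 113.
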